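\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[A Carath\'eodory theorem]{A Carath\'eodory theorem for convex, starlike and universally convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convex, starlike and universally convex functions are all described by the exponentials
\[
F_\mu(z)=\exp\Bigl(\gamma\int\log\frac1{1-\zeta z}\,d\mu(\zeta)\Bigr),\qquad\gamma>0,
\]
where $\mu$ is a probability measure on the unit circle or on $[0,1]$. Although $F_\mu$ is nonlinear in $\mu$, we prove that the values of any $d$ continuous real linear functionals at $F_\mu$ are reproduced by a measure with at most $3d$ atoms. Thus every solvable extremal problem in $d$ such functionals has a solution with at most $3d$ radial slits in the starlike class, and with at most $3d$ vertices in the convex class. The linear order in $d$ is optimal. The proof combines a second variation, a count of nodal domains and the Borsuk--Ulam theorem. As an application, a continuous linear operator preserves universal convexity if and only if it does so on the functions given by three atoms.
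\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the unit disk, $\T$ the unit circle and $\Lambda=\C\setminus[1,\infty)$. Throughout, $(E,\Omega)$ is one of the pairs $(\T,\D)$ and $([0,1],\Lambda)$. We write $P(E)$ for the probability measures on $E$, and $H(\Omega)$ for the analytic functions on $\Omega$ with locally uniform convergence. Fix $\gamma>0$, and for a real measure $\mu$ on $E$ put
\begin{equation}\label{eq:F}
L_\mu(z):=\int_E\log\frac1{1-\zeta z}\,d\mu(\zeta),\qquad F_\mu:=\exp(\gamma L_\mu),
\end{equation}
with the principal logarithm.

As $\mu$ runs through $P(E)$, formula \eqref{eq:F} describes the following classes of functions $f$ with $f(0)=0$ and $f'(0)=1$.
\begin{center}
\begin{tabular}{l|c|c|c}
Class & $E$ & $F_\mu$ & $\gamma$\\ \hline
convex & $\T$ & $f'$ & $2$\\
starlike of order $\alpha<1$ & $\T$ & $f(z)/z$ & $2-2\alpha$\\
universally convex & $[0,1]$ & $f'$ & $2$\\
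universally starlike & $[0,1]$ & $f(z)/z$ & $1$
\end{tabular}
\end{center}
The first two rows are classical. The last two come from Ruscheweyh, Salinas and Sugawa \cite{RSS}; see also \cite[Lemma 2.1]{He}. Here $f$ is universally convex if it is univalent with convex image on each disk and half-plane in $\Lambda$. Universal starlikeness is defined likewise, using the disks and half-planes that contain $0$.

Finitely supported measures give Schwarz--Christoffel maps. With $N$ atoms, a starlike function of order $0$ maps $\D$ onto the complement of $N$ radial slits, and a convex function maps $\D$ onto a polygon with $N$ vertices, counting those at infinity. A universally convex function maps the upper half-plane onto such a polygon.

Much of the work on universal convexity concerns individual functions. Bakan, Ruscheweyh and Salinas treated the polylogarithms \cite{BRS1} and the generating function of Ramanujan's sequence \cite{BRS2}. Recently He \cite{He} used \eqref{eq:F} to refute the conjecture of \cite{RSS} on the latter. The difficulty common to such problems is that the available data, such as coefficients or values, are linear in $f$, while the class is linear only in $\log F_\mu$. This leads to a general question: which values can finitely many linear functionals take together on the class?

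When a function depends linearly on its measure, Carath\'eodory's theorem answers the question: $d$ real functionals are matched by $d+1$ atoms. See Pfaltzgraff \cite{Pf} for problems of this type. For the classes \eqref{eq:F}, the closest earlier results are of four kinds.
\begin{enumerate}
\item A single real functional attains its extrema at point masses, by the work of Brickman, Hallenbeck, MacGregor and Wilken \cite{BMW,BHMW}.
\item The variational methods of Goluzin \cite{G} and Hummel \cite{Hu} bound the number of atoms by the \emph{order} of the functionals. A problem in the coefficients $a_2,\dots,a_n$ of a starlike function leads to at most $n-1$ slits; see also Pfluger \cite{Pl}. This bound grows with $n$ even if only a few coefficients occur, and it does not apply to functionals of infinite order.
\item For particular functionals, the Julia variation reduces the number of sides further, as in Barnard and Lewis \cite{BL}.
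\item The duality theory of Ruscheweyh \cite{R} and Sheil-Small \cite{S} gives small test sets for one complex functional on certain larger classes, such as the close-to-convex functions.
\end{enumerate}
For general $d$ we know of no earlier bound that depends on $d$ alone. Our main result provides one.

\begin{thm}\label{t1}
Let $\gamma>0$, and let $\Phi:H(\Omega)\to\R^d$ be continuous and real-linear. For every $\mu\in P(E)$ there is $\nu\in P(E)$, supported on at most $3d$ points, such that
\[
\Phi(F_\nu)=\Phi(F_\mu).
\]
The bound improves to $3d-3$ if $E=[0,1]$ and $d\ge2$, and also if $\Phi$ is a complex-linear map into $\C^{d/2}$.
\end{thm}

From now on, $m:=d-1$ in the two improved cases and $m:=d$ otherwise, so that the bound is $3m$. In each row of the table, $f$ is obtained from $F_\mu$ by a continuous linear operator. Hence the theorem applies equally to functionals of $f$.

For nondegenerate smooth problems the bound holds for \emph{every} extremal function.

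\begin{thm}\label{t2}
Let $\Phi$ be as in Theorem \ref{t1}, let $J:\R^d\to\R$, and suppose that $\mu$ minimizes $J(\Phi(F_\nu))$ over $\nu\in P(E)$. Assume that $J$ is differentiable at $y=\Phi(F_\mu)$ and that $\nu\mapsto\nabla J(y)\cdot\Phi(F_\nu)$ is not constant on $P(E)$. Then $\mu$ is supported on at most $3m$ points.
\end{thm}

The order of growth in Theorem \ref{t1} is optimal. Indeed, the first $n$ nonconstant Taylor coefficients of $F_\nu$ determine the first $n$ moments of $\nu$. So $2n$ real functionals can force $\int|p|^2d\nu$ to have the same value as for normalized length on $E$, for all polynomials $p$ of degree at most $n$. This requires more than $n$ atoms. We also show that the bound $3$ for $E=[0,1]$ and $d=2$ is exact. We do not determine the best bound for larger $d$.

The sign of $\gamma$ is essential. For $\gamma=-2$ and $E=\T$, the functions $F_\mu(z)/z$ are the meromorphic starlike functions. By Clunie's theorem \cite{C,Po}, the real part of the $n$th coefficient of $F_\mu$, $n\ge3$, is then maximized only by a measure with $n$ atoms. So no bound exists there, even for $d=1$.

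Section \ref{s2} contains a positivity lemma for a quadratic form, which is the main new ingredient. In Section \ref{s3} we identify this form with a second variation and prove Theorems \ref{t1} and \ref{t2}. Section \ref{s4} gives applications and the exactness of three atoms.

\section{A positivity lemma}\label{s2}

Let $x_0<x_1<\dots<x_M$ and $I_j=(x_{j-1},x_j)$. Let $u\ge0$ be a Lipschitz function on $[x_0,x_M]$ that vanishes at every $x_j$ and does not vanish identically on any $I_j$. Define the $M\times M$ matrix $A=(a_{ij})$ by
\begin{equation}\label{eq:A}
a_{ij}:=-\int_{I_i}u(x)q_j(x)\,dx,\qquad q_j(x):=\frac1{x-x_j}-\frac1{x-x_{j-1}}.
\end{equation}
The integrals converge because $u$ is Lipschitz and $u(x_j)=0$. In general $A$ is not symmetric. For $x\notin\overline{I_j}$ we have $q_j(x)=\int_{I_j}(x-t)^{-2}dt$. Moreover, $\sum_jq_j$ telescopes to a negative function on $(x_0,x_M)$. Therefore
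\begin{equation}\label{eq:dom}
a_{ij}<0\quad(i\ne j),\qquad\sum_{j=1}^Ma_{ij}>0.
\end{equation}

\begin{lem}\label{l1}
Let $m\ge1$ and $M\ge3m$. Every subspace $V\subset\R^M$ of codimension at most $m$ contains a vector $\eps$ with $\eps^TA\eps>0$.
\end{lem}

We need a count of nodal domains, in the spirit of Courant's theorem. Sign changes of a vector are counted after deleting its zero entries.

\begin{lem}\label{l2}
Suppose that $u>0$ on every $I_j$. If $\alpha\in\R^M\setminus\{0\}$ has $S$ sign changes, then
\[
\alpha_j(A^T\alpha)_j>0
\]
for at least $S/2+1$ indices $j$.
\end{lem}

\begin{proof}
For $X\subset\{1,\dots,M\}$, let $v_X$ be the Poisson integral in the upper half-plane of the continuous, compactly supported function $\sum_{i\in X}\alpha_iu\mathbf 1_{I_i}$. It is continuous for $\im z\ge0$ and tends to $0$ at infinity. Put $v:=v_{\{1,\dots,M\}}$.

Each interval $I_j$ with $\alpha_j\ne0$ lies in one component of the relatively open set $\{z:\im z\ge0,\ v(z)\ne0\}$. This partitions $\{j:\alpha_j\ne0\}$ into $K$ classes, and $\alpha$ has constant sign on each class.

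Two disjoint paths in the closed half-plane cannot join interlacing pairs of boundary points. Hence the partition is noncrossing. List its indices in increasing order. Then at most $2K-2$ adjacent pairs belong to different classes. This follows by induction on $K$: a noncrossing partition has a class of consecutive entries, and deleting it lowers the count by at most two. Consequently $K\ge S/2+1$, and it suffices to find a suitable index in each class.

Let $X$ be a class and $G$ its component. Replacing $\alpha$ by $-\alpha$ if necessary, assume that $v>0$ on $G$. Then $\alpha_i>0$ for $i\in X$, and $v_X\ge0$. The function $w:=v-v_X$ vanishes on $G\cap\R=\bigcup_{j\in X}I_j$. On $\overline G\setminus G$ we have $v=0$, so $w\le0$ there. The maximum principle gives $w\le0$ on $G$.

Let $j\in X$ and $x\in I_j$. Since $x+i\tau\in G$ for small $\tau>0$,
\[
0\ge\lim_{\tau\downarrow0}\frac{\pi w(x+i\tau)}{\tau}=\sum_{l\notin X}\alpha_l\int_{I_l}\frac{u(t)}{(t-x)^2}\,dt.
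\]
Integrating over $x\in I_j$ yields $\sum_{l\notin X}\alpha_la_{lj}\ge0$. Thus, by \eqref{eq:dom},
\[
\sum_{j\in X}(A^T\alpha)_j\ge\sum_{l\in X}\alpha_l\sum_{j\in X}a_{lj}>0.
\]
So $(A^T\alpha)_j>0$ for some $j\in X$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l1}]
It is enough to find a unit vector $\eps\in V$ with
\begin{equation}\label{eq:good}
\eps_i(A\eps)_i\ge0\qquad(1\le i\le M).
\end{equation}
Indeed, if $|\eps_i|$ is largest, then \eqref{eq:dom} gives $\eps_i(A\eps)_i\ge\eps_i^2\sum_ja_{ij}>0$.

Condition \eqref{eq:good} passes to limits. Replacing $u$ by $u+\delta\prod_j|x-x_j|$ and letting $\delta\downarrow0$, we may therefore assume that $u>0$ on every $I_j$.

\smallskip
Step 1: Sign patterns. For a real polynomial $p\ne0$ of degree at most $m$, define $\sigma(p)\in\{-1,0,1\}^M$ by
\[
\sigma_i(p):=(-1)^i\sgn p(i).
\]
Let $\Sigma$ be the finite set of these vectors. Then $\Sigma=-\Sigma$, and $0\notin\Sigma$ since $M>m$. We claim that $\sigma=\sigma(p)$ has at least $2m-1$ sign changes.

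Let $n\le m$ be the number of zero entries of $\sigma$. Suppose that $i<i'$ are consecutive nonzero positions with $\sigma_i=\sigma_{i'}$. The number of zeros of $p$ in $(i,i')$, with multiplicity, then has the parity of $i'-i$. Hence it exceeds the number $i'-i-1$ of integers in this interval, all of which are zeros of $p$. There are thus at most $m-n$ such pairs. The number of sign changes is at least
\[
(M-n-1)-(m-n)=M-1-m\ge2m-1.
\]

\smallskip
Step 2: Each pattern is realized. For $\sigma\in\Sigma$, let $C_\sigma$ be the convex cone of all $\eps\in\R^M$ such that
\[
\begin{cases}
\sigma_i\eps_i\ge0\ \text{ and }\ \sigma_i(A\eps)_i\ge0,&\text{if }\sigma_i\ne0,\\
\eps_i=(A\eps)_i=0,&\text{if }\sigma_i=0.
\end{cases}
\]
All its vectors satisfy \eqref{eq:good}. We show that $C_\sigma\ne\{0\}$.

Otherwise the subspace $\{(\eps,A\eps):\eps\in\R^M\}$ of $\R^{2M}$ misses the convex hull of the vectors $(\sigma_ie_i,0)$ and $(0,\sigma_ie_i)$ with $\sigma_i\ne0$, where the $e_i$ are the standard basis vectors. By separation, some $(\beta,\alpha)\in\R^{2M}$ is orthogonal to the subspace and has positive inner product with each of these vectors. Thus $\beta=-A^T\alpha$, and
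\[
\sigma_i\alpha_i>0,\qquad\sigma_i(A^T\alpha)_i<0\qquad(\sigma_i\ne0).
\]
In particular, $\alpha_i(A^T\alpha)_i>0$ for at most $m$ indices. But by Step 1, $\alpha$ has at least $2m-1$ sign changes, so Lemma \ref{l2} gives more than $m$ such indices. This is a contradiction.

\smallskip
Step 3: An odd map. Choose $\eps^\sigma\in C_\sigma\setminus\{0\}$ so that $\eps^{-\sigma}=-\eps^\sigma$. On the unit sphere $S^m$ of the space of real polynomials of degree at most $m$, define
\[
\eps(p):=\sum_{\sigma\in\Sigma}w_\sigma(p)\,\eps^\sigma,\qquad
w_\sigma(p):=\prod_{i:\,\sigma_i\ne0}\max\{0,(-1)^i\sigma_ip(i)\}.
\]
This map is continuous. It is odd because $w_{-\sigma}(-p)=w_\sigma(p)$.

If $w_\sigma(p)>0$, then $\sigma$ agrees with $\sigma(p)$ at all nonzero entries of $\sigma$, and so $C_\sigma\subset C_{\sigma(p)}$. Hence $\eps(p)\in C_{\sigma(p)}$. This cone lies in a closed orthant and $w_{\sigma(p)}(p)>0$, so $\eps(p)\ne0$.

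Write $V=\ker B$ with $B:\R^M\to\R^m$ linear. By the Borsuk--Ulam theorem, the odd map $p\mapsto B\eps(p)$ from $S^m$ to $\R^m$ has a zero. The corresponding $\eps(p)$ is a nonzero vector of $V$ satisfying \eqref{eq:good}.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s3}

\subsection{An auxiliary result}

We prove Theorem \ref{t2} in a form that allows the measures to be confined to an arc. The first variation below is the classical one of Goluzin \cite{G}. The bound on the number of atoms comes from the second variation.

\begin{lem}\label{l3}
Let $E'$ be $E$ or a closed subarc of $E$. Suppose that $\mu$ minimizes $J(\Phi(F_\nu))$ over $\nu\in P(E')$, that $J$ is differentiable at $y=\Phi(F_\mu)$, and that $\nu\mapsto\nabla J(y)\cdot\Phi(F_\nu)$ is not constant on $P(E)$. Then $\mu$ is supported on at most $3m$ points.
\end{lem}

\begin{proof}
Put $F:=F_\mu$. Let $\lambda$ be the continuous complex-linear functional on $H(\Omega)$ with $\re\lambda=\nabla J(y)\cdot\Phi$, and set
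\[
U(\zeta):=\lambda(FL_{\delta_\zeta}).
\]
The functional $\lambda$ is integration against a complex measure with compact support in $\Omega$. Hence $U$ extends analytically to a neighborhood of $[0,1]$ or of $\overline\D$, respectively, and near $0$
\[
U(\zeta)=\sum_{n\ge1}\lambda(Fz^n)\frac{\zeta^n}n.
\]

\smallskip
Step 1: The function $\re U$ is not constant on $E$. Suppose that it is. If $E=\T$, then $U\equiv0$, so $\lambda(Fz^n)=0$ for all $n\ge1$. If $E=[0,1]$, we get $\re\lambda(Fz^n)=0$ for all $n\ge1$.

For $\nu\in P(E)$, Runge's theorem shows that $F_\nu/F-1$ is a limit in $H(\Omega)$ of polynomials without constant term. When $E=[0,1]$ this function is real on $(-\infty,1)$, so the polynomials can be taken real. In both cases $\re\lambda(F_\nu)=\re\lambda(F)$ for all $\nu$, contrary to the hypothesis.

\smallskip
Step 2: First variation. For $\zeta\in E'$, differentiate the objective along $(1-s)\mu+s\delta_\zeta$ at $s=0$. Since $\gamma>0$, minimality gives
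\begin{equation}\label{eq:first}
\re U(\zeta)-\int\re U\,d\mu\ge0\qquad(\zeta\in E').
\end{equation}
The left side has integral zero against $\mu$, so it vanishes on the support of $\mu$. It is real-analytic and nonconstant on $E$. Hence the support is finite. Suppose that it has $M+1$ points, with $M\ge3m$.

If $E=[0,1]$, put $\zeta(x):=x$ and $\kappa(x):=0$. If $E=\T$, choose $\zeta_0\in\T$ outside the support, and outside $E'$ when $E'\ne\T$, and put
\[
\zeta(x):=\zeta_0\frac{x-i}{x+i},\qquad\kappa(x):=\frac1{x+i}.
\]
The support consists of points $\zeta(x_j)$ with $x_0<\dots<x_M$, and $\zeta([x_0,x_M])\subset E'$. Let $u(x)$ be the left side of \eqref{eq:first} at $\zeta(x)$. Then $u$ satisfies the assumptions of Section \ref{s2}. Let $A$ be its matrix \eqref{eq:A}.

\smallskip
Step 3: Moving mass between the atoms. For $\eps\in\R^M$ put
\[
\eta:=\sum_{j=1}^M\eps_j\bigl(\delta_{\zeta(x_j)}-\delta_{\zeta(x_{j-1})}\bigr),\qquad h:=L_\eta .
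\]
For small real $s$ we have $\mu+s\eta\in P(E')$ and $F_{\mu+s\eta}=Fe^{s\gamma h}$. Since $u(x_j)=0$ for all $j$,
\[
\nabla J(y)\cdot\Phi(Fh)=\re\lambda(Fh)=0 .
\]
As $\nabla J(y)\ne0$, the equation $\Phi(Fh)=0$ imposes at most $d-1$ linear conditions on $\eps$.

In the two improved cases, let $V$ be the solution space of this equation. Otherwise add the condition $\im\lambda(Fh)=0$. Then $V$ has codimension at most $m$. If $\Phi$ is complex-linear, then $\lambda$ is a complex linear combination of its components. So in all cases
\begin{equation}\label{eq:V}
\Phi(Fh)=0,\quad\text{and either }\kappa\equiv0\text{ or }\lambda(Fh)=0\qquad(\eps\in V).
\end{equation}

\smallskip
Step 4: Second variation. Let $k_x(z):=\partial_x\log\frac1{1-\zeta(x)z}$ and $\varphi:=\sum_j\eps_j\mathbf 1_{I_j}$. Then
\[
h=\int\varphi(x)k_x\,dx,\qquad u'(x)=\re\lambda(Fk_x).
\]
If $z\ne0$ and $\zeta(w)=1/z$, then $k_x(z)=(w-x)^{-1}+\kappa(x)$. Using $\kappa(x)-\kappa(t)=-(x-t)\kappa(x)\kappa(t)$, we obtain
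\[
k_xk_t=\frac{k_x-k_t}{x-t}+\kappa(t)k_x+\kappa(x)k_t .
\]
Consequently
\[
h^2=\iint\varphi(x)\varphi(t)\frac{k_x-k_t}{x-t}\,dx\,dt+2h\int\varphi\kappa\,dx .
\]
Let $\eps\in V$, multiply by $F$ and apply $\re\lambda$. The last term disappears by \eqref{eq:V}. In the double integral, remove the strip $|x-t|<\delta$, use symmetry, and let $\delta\downarrow0$. This gives
\begin{align*}
\re\lambda(Fh^2)&=\iint\varphi(x)\varphi(t)\frac{u'(x)-u'(t)}{x-t}\,dx\,dt\\
&=2\sum_{i,j}\eps_i\eps_j\int_{I_i}u'(x)\log\Bigl|\frac{x-x_{j-1}}{x-x_j}\Bigr|\,dx .
\end{align*}
The logarithm has derivative $-q_j$, and $u$ vanishes at the endpoints of $I_i$. Integration by parts therefore yields
\begin{equation}\label{eq:second}
\re\lambda(Fh^2)=-2\,\eps^TA\eps .
\end{equation}

\smallskip
Step 5: Contradiction. By Lemma \ref{l1}, choose $\eps\in V$ with $\eps^TA\eps>0$. By \eqref{eq:V},
\[
\Phi(F_{\mu+s\eta})=y+\tfrac12s^2\gamma^2\Phi(Fh^2)+O(s^3).
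\]
Now \eqref{eq:second} and the differentiability of $J$ at $y$ give
\[
J(\Phi(F_{\mu+s\eta}))=J(y)-s^2\gamma^2\eps^TA\eps+o(s^2)<J(y)
\]
for small $s\ne0$. This contradicts minimality. Hence $M+1\le3m$.
\end{proof}

Theorem \ref{t2} is the case $E'=E$ of Lemma \ref{l3}.

\subsection{Proof of Theorem \ref{t1}}

We use the standard device of minimizing the distance to the required value. The map $\nu\mapsto F_\nu$ is continuous from $P(E)$, with the weak topology, to $H(\Omega)$. For $0\le r\le1$, let $E_r$ be the image of $[0,1]$ under $t\mapsto rt$ if $E=[0,1]$, and under $t\mapsto e^{2\pi irt}$ if $E=\T$. Put $y^*:=\Phi(F_\mu)$ and
\[
\rho(r):=\min_{\nu\in P(E_r)}|\Phi(F_\nu)-y^*| .
\]
Every measure in $P(E_r)$ is the image of a measure in the compact space $P([0,1])$, and the image depends continuously on that measure and on $r$ jointly. Hence $\rho$ is continuous. Since $\rho(1)=0$, it has a least zero $r_0$. If $r_0=0$, a point mass has the required property.

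Suppose that $r_0>0$. For $0<r<r_0$, let $\nu_r$ attain the minimum and put $y_r:=\Phi(F_{\nu_r})\ne y^*$. Apply Lemma \ref{l3} with $E'=E_r$ and $J(y)=|y-y^*|^2$. Its last hypothesis holds because the values of $(y_r-y^*)\cdot\Phi(F_\nu)$ at $\nu=\nu_r$ and at $\nu=\mu$ differ by $|y_r-y^*|^2$. Thus $\nu_r$ is supported on at most $3m$ points.

Such measures form a compact set. Along a sequence $r\uparrow r_0$, the $\nu_r$ therefore converge to a measure $\nu$ supported on at most $3m$ points, and $|\Phi(F_\nu)-y^*|=\rho(r_0)=0$. \qed

\section{Applications and sharpness}\label{s4}

\subsection{Extremal problems and Dirichlet means}

By Theorem \ref{t1}, any $k$ coefficients of a starlike function, whatever their indices, are the corresponding coefficients of a starlike map with at most $6k-3$ slits. For example, the Hankel determinant $\det(a_{n+i+j})_{0\le i,j<q}$ involves $2q-1$ coefficients. All its values on the starlike class are therefore attained with at most $12q-9$ slits, for every $n$. The classical bound for its extremal functions is $n+2q-3$. The same holds for convex functions, with vertices in place of slits.

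The next statement covers integral means and areas over $|z|\le r<1$, under finitely many side conditions.

\begin{cor}
Let $\Psi:H(\Omega)\to\R$ be continuous and convex, let $\Phi$ be as in Theorem \ref{t1}, and let $Y\subset\R^d$ be closed. If some $\mu\in P(E)$ satisfies $\Phi(F_\mu)\in Y$, then the maximum of $\Psi(F_\mu)$ under this constraint is attained by a measure supported on at most $3d+3$ points.
\end{cor}

\begin{proof}
A maximizer $\mu$ exists by compactness. By the Hahn--Banach theorem there is a continuous real-linear functional $\ell$ with $\Psi(G)\ge\Psi(F_\mu)+\ell(G-F_\mu)$ for all $G$. Apply Theorem \ref{t1} to $(\Phi,\ell)$.
\end{proof}

For $\mu\in P([0,1])$, let $\mathcal M\mu\in P([0,1])$ be the law of the mean of a Dirichlet process with parameter measure $\gamma\mu$. It satisfies the Markov--Krein identity
\[
\int(1-tz)^{-\gamma}\,d\mathcal M\mu(t)=F_\mu(z).
\]
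See Mergny \cite{M}, who connects these laws with the classes of \cite{RSS}.

\begin{cor}
Let $d\ge2$, let $g:[0,1]\to\R^d$ be continuous, and let $\mu\in P([0,1])$. Then $\int g\,d\mathcal M\nu=\int g\,d\mathcal M\mu$ for some $\nu\in P([0,1])$ supported on at most $3d-3$ points.
\end{cor}

\begin{proof}
The moments of $\mathcal M\nu$ are fixed multiples of the Taylor coefficients of $F_\nu$. So $\mathcal M$ is weakly continuous, and Theorem \ref{t1} gives the assertion for polynomial $g$. The general case follows by uniform approximation of $g$ and compactness.
\end{proof}

\subsection{Linear operators preserving universal convexity}

Call $f$ a \emph{triangle map} if $f(0)=0$ and
\[
f'(z)=\prod_{j=1}^3(1-t_jz)^{-s_j},\qquad t_j\in[0,1],\quad s_j\ge0,\quad s_1+s_2+s_3=2 .
\]
These are the universally convex functions with at most three atoms. The following result is an analogue of Br\"and\'en's recent theorem \cite{B} that preservers of polynomials with all zeros in an interval are detected by polynomials with at most three distinct zeros. His proof uses multiaffinity in the zeros, which is not available for \eqref{eq:F}.

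\begin{thm}\label{t3}
A continuous linear operator $T:H(\Lambda)\to H(\Lambda)$ preserves universal convexity if and only if $Tf$ is universally convex for every triangle map $f$.
\end{thm}

\begin{proof}
Necessity is clear. For sufficiency, let $f$ be universally convex and $g:=Tf$. By Theorem \ref{t1} with $d=2$, for each continuous complex-linear functional $\ell$ there is a triangle map $f_0$ with $\ell(g)=\ell(Tf_0)$. So $\ell(g)$ is a value of $\ell$ on the universally convex class.

It follows that $g(0)=0$, that $g'(0)=1$, and that $g'$ has no zeros in $\Lambda$. Let $\omega$ be a M\"obius map of $\D$ onto a disk or half-plane in $\Lambda$, and put $G:=g\circ\omega$. For the same reason,
\[
zG''(z)+(1+w)G'(z)\ne0\qquad(z\in\D,\ \re w\ge0).
\]
Thus $\re(1+zG''/G')>0$ in $\D$, and $G$ is univalent with convex image.
\end{proof}

\subsection{Three atoms are needed in Theorem \ref{t1}}

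If $F_\mu$ were linear in $\mu$, two atoms would match two real functionals, because $E$ is connected. The next result shows that the nonlinearity raises this number.

\begin{thm}\label{t4}
Let $\gamma>0$, and let $\mu_0\in P([0,1])$ have support $\{0,c,1\}$ with $0<c<1$. There is a continuous complex-linear functional on $H(\Lambda)$ that vanishes at $F_\mu$, $\mu\in P([0,1])$, if and only if $\mu=\mu_0$.
\end{thm}

\begin{proof}
Step 1: Transfer to an arc. Fix $t_0\in(0,1)\setminus\{c\}$, and let $z_0:=1/t_0+i\tau$ with $\tau>0$ small. Put
\[
\omega(w):=\frac{z_0-\bar z_0w}{1-w},\qquad\zeta(t):=\frac{1-t\bar z_0}{1-tz_0}\in\T,\qquad m_k:=\int\zeta^k\,d\mu .
\]
The map $\omega$ takes $\D$ onto the upper half-plane, and
\[
1-t\omega(w)=\frac{(1-tz_0)(1-\zeta(t)w)}{1-w}.
\]
Therefore
\[
(1-w)^{-\gamma}F_\mu(\omega(w))=F_\mu(z_0)\Bigl(1+\gamma m_1w+\frac\gamma2(m_2+\gamma m_1^2)w^2+\cdots\Bigr).
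\]
Since $F_\mu(z_0)\ne0$, every equation
\begin{equation}\label{eq:form}
m_2+\gamma m_1^2+c_1m_1+c_0=0
\end{equation}
expresses the vanishing at $F_\mu$ of a continuous linear functional. A rotation of $\zeta$ preserves the form of \eqref{eq:form}.

As $\tau\to0$, the points $\zeta(0),\zeta(c),\zeta(1)$ tend to $1$, while $\zeta(t_0)=-1$. After a rotation by an angle tending to $0$, we may thus regard the measures as living on the arc $\{\zeta=e^{ix}:b\le|x|\le\pi\}$. The support of $\mu_0$ becomes $\{e^{ia},e^{ib},e^{-ib}\}$, and $a,b\to0$ as $\tau\to0$.

\smallskip
Step 2: The functional. Put
\[
W(x):=2(\cos b-\cos x)(1-e^{i(x-a)}),\qquad\Delta:=m_1(\mu)-m_1(\mu_0).
\]
On the arc $\re W\ge0$, with equality only on the support of $\mu_0$, where $W=0$. Also
\[
W-2i\sin x=e^{-ia}\zeta^2-2(1+e^{-ia}\cos b)\zeta+2\cos b+e^{-ia}.
\]
Hence the equation
\begin{equation}\label{eq:Z}
\int W\,d\mu-2i\im\Delta+\gamma e^{-ia}\Delta^2=0
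\end{equation}
has the form \eqref{eq:form} after multiplication by $e^{ia}$, and $\mu_0$ satisfies it. Suppose that it has a solution $\mu\ne\mu_0$ for each $\tau$ in a sequence tending to $0$.

\smallskip
Step 3: Concentration. Any limit point of $(m_1,m_2)$ along this sequence satisfies $m_2-4m_1+3+\gamma(m_1-1)^2=0$, that is,
\[
m_2-m_1^2=-(1-m_1)\bigl(2+(1+\gamma)(1-m_1)\bigr).
\]
The moments of a probability measure on $\T$ satisfy
\[
|m_2-m_1^2|\le1-|m_1|^2\le2|1-m_1|.
\]
If $m_1\ne1$, then $\re(1-m_1)>0$, and the last two displays are incompatible. Thus $m_1\to1$. It follows that $\Delta\to0$ and that $\eta:=\int2(\cos b-\cos x)\,d\mu\to0$.

\smallskip
Step 4: Uniqueness. The real part of \eqref{eq:Z} reads
\begin{equation}\label{eq:re}
0\le\int\re W\,d\mu=-\gamma\re(e^{-ia}\Delta^2).
\end{equation}
Since $|1-e^{is}|^2=2\re(1-e^{is})$, the Cauchy--Schwarz inequality gives
\[
\Bigl|\int W\,d\mu\Bigr|^2\le2\eta\int\re W\,d\mu\le2\eta\gamma|\Delta|^2 .
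\]
By \eqref{eq:Z} it follows that $2|\im\Delta|\le(\sqrt{2\eta\gamma}+\gamma|\Delta|)\,|\Delta|$. Therefore $\re(e^{-ia}\Delta^2)\ge|\Delta|^2/2$ for small $\tau$.

Now \eqref{eq:re} forces $\Delta=0$ and $\int\re W\,d\mu=0$. So $\mu$ is carried by the support of $\mu_0$ and has the same barycenter. Three points of a circle are not collinear, and hence $\mu=\mu_0$. This contradiction shows that \eqref{eq:Z} gives the required functional for all small $\tau$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BRS1} A. Bakan, S. Ruscheweyh and L. Salinas, Universal convexity and universal starlikeness of polylogarithms. Proc. Amer. Math. Soc. 143 (2015), 717--729.
\bibitem{BRS2} A. Bakan, S. Ruscheweyh and L. Salinas, On geometric properties of the generating function for the Ramanujan sequence. Ramanujan J. 46 (2018), 173--188.
\bibitem{BL} R.W. Barnard and J.L. Lewis, Subordination theorems for some classes of starlike functions. Pacific J. Math. 56 (1975), 333--366.
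\bibitem{B} P. Br\"and\'en, Linear operators preserving polynomials with all zeros in an interval. arXiv:2612.33080.
\bibitem{BHMW} L. Brickman, D.J. Hallenbeck, T.H. MacGregor and D.R. Wilken, Convex hulls and extreme points of families of starlike and convex mappings. Trans. Amer. Math. Soc. 185 (1973), 413--428.
\bibitem{BMW} L. Brickman, T.H. MacGregor and D.R. Wilken, Convex hulls of some classical families of univalent functions. Trans. Amer. Math. Soc. 156 (1971), 91--107.
\bibitem{C} J. Clunie, On meromorphic schlicht functions. J. London Math. Soc. 34 (1959), 215--216.
\bibitem{G} G.M. Goluzin, On a variational method in the theory of analytic functions. Amer. Math. Soc. Transl. (2) 18 (1961), 1--14.
\bibitem{He} B. He, Disproof of a conjecture of Ruscheweyh et al. on universal convexity of Ramanujan generating function. arXiv preprint, November 2026.
\bibitem{Hu} J.A. Hummel, A variational method for starlike functions. Proc. Amer. Math. Soc. 9 (1958), 82--87.
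\bibitem{M} P. Mergny, Stability of the Markov--Krein transform under classical convolutions. arXiv:2610.18436.
\bibitem{Pf} J.A. Pfaltzgraff, Extremal problems and coefficient regions for analytic functions represented by a Stieltjes integral. Trans. Amer. Math. Soc. 115 (1965), 270--282.
\bibitem{Pl} A. Pfluger, Some coefficient problems for starlike functions. Ann. Acad. Sci. Fenn. Ser. A I Math. 2 (1976), 383--396.
\bibitem{Po} Ch. Pommerenke, On meromorphic starlike functions. Pacific J. Math. 13 (1963), 221--235.
\bibitem{R} S. Ruscheweyh, Duality for Hadamard products with applications to extremal problems for functions regular in the unit disc. Trans. Amer. Math. Soc. 210 (1975), 63--74.
\bibitem{RSS} S. Ruscheweyh, L. Salinas and T. Sugawa, Completely monotone sequences and universally prestarlike functions. Israel J. Math. 171 (2009), 285--304.
\bibitem{S} T. Sheil-Small, The Hadamard product and linear transformations of classes of analytic functions. J. Analyse Math. 34 (1978), 204--239.
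\end{thebibliography}
\end{document}
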